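\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Algebraic multi-solitons of large order in the massive Thirring model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study superpositions of $N$ algebraic solitons in the massive Thirring model for large $N$. We prove that the rational solutions formed by identical algebraic solitons are dense: every smooth solution of the model is their limit on compact sets, together with all derivatives. The largest mass that $N$ identical solitons can place on an interval of length $\ell$ is shown to be comparable to $\min\{N^2\ell, N^{2/3}\ell^{1/3}, N\}$. Peaks that approach the maximal magnification factor $N^2$ have a universal shape, given by a solution of the degenerate third Painlev\'e equation.
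\end{abstract}

\maketitle

\section{Introduction}

Solitary waves with power-law tails sit on the boundary of the soliton families of several local integrable equations. Their eigenvalues are embedded in the continuous spectrum of the Lax operator \cite{KPR}, and they are usually regarded as exceptional solutions. We show that their superpositions can reproduce any solution on any bounded region in the case of the massive Thirring model (MTM),
\begin{equation}\label{MTM}
\ii(u_t+u_x)+v=|v|^2u,\qquad \ii(v_t-v_x)+u=|u|^2v .
\end{equation}
The algebraic soliton of (\ref{MTM}) is
\[
u=\frac{2e^{-\ii t}}{1+2\ii x},\qquad v=\frac{2e^{-\ii t}}{1-2\ii x},
\]
and its mass $Q=\int_\R(|u|^2+|v|^2)\,dx$ equals $4\pi$.

Han, He, and Pelinovsky \cite{HHP} constructed the solution with two algebraic solitons of different speeds. By merging the speeds they obtained a rational double-soliton of mass $8\pi$, whose symmetric member has four times the peak intensity of one soliton. It was related to a double embedded eigenvalue in \cite{LPT}. Zhao, He, Feng, and Pelinovsky \cite{ZHFP} then constructed rational solutions of every order $N$ from double-Wronskians, and obtained the mass $4\pi N$ under an assumption on the real roots of a certain polynomial. They raised the question of the limiting pattern as $N\to\infty$.

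The purpose of this paper is to study this limit. Without rescaling there is no preferred pattern, because \emph{every} smooth solution is a limit of rational solutions. After rescaling near a peak of nearly maximal height, there is exactly one pattern. We also determine, up to constant factors, how much mass $N$ solitons can concentrate on an interval of any given length.

Several earlier results on other equations are close in spirit. Limits of reflectionless Schr\"odinger potentials were studied by Marchenko \cite{Mar}, and finite-gap Zakharov--Shabat potentials are known to be dense \cite{GK}. In those settings the spectrum of the approximating potentials may vary, whereas here it is frozen at one embedded eigenvalue. Amplitude bounds by sums of spectral parameters are known for the NLS and derivative NLS equations \cite{BT,Wr}. Painlev\'e limits of high-order and extremal NLS solutions were found in \cite{BB,BLM,GMM}. We use the dressing method and the factorization of rational loops into simple elements \cite{TU}; see \cite{Deg} for polynomial Darboux matrices of the MTM. The density proof combines these tools with the Lie bracket argument of control theory, a completeness property of squared eigenfunctions in the tradition of Borg \cite{Borg}, and Ekeland's principle \cite{Ek}.

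Section \ref{sec2} states the results, Section \ref{sec3} contains the proofs, and Section \ref{sec4} lists open questions.

\section{Main results}\label{sec2}

We use the coordinates $\xi=(t+x)/2$ and $\eta=(t-x)/2$, the Pauli matrices $\sigma_1,\sigma_3$, and the notation
\[
\hat w=\begin{bmatrix}0&w\\ \bar w&0\end{bmatrix},\qquad w\in\C .
\]
The Lax pair of (\ref{MTM}), due to \cite{KM}, can be written as $\Psi_\xi=A\Psi$, $\Psi_\eta=B\Psi$, where
\begin{equation}\label{Lax}
A=-\frac{\ii}{2}\sigma_3(\lambda+\hat v)^2,\qquad
B=-\frac{\ii}{2}\sigma_3(\lambda^{-1}+\hat u)^2 .
\end{equation}
In this normalization the eigenvalues of algebraic solitons are real.

Let $\G$ be the group of rational $2\times2$ matrix functions $R(\lambda)$ with $\det R=1$, which are finite at $0$ and $\infty$, have only real poles, and satisfy
\begin{equation}\label{sym}
\sigma_3R(\lambda)\sigma_3=R(-\lambda),\qquad
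\sigma_1\overline{R(\bar\lambda)}\sigma_1=R(\lambda).
\end{equation}
We list the positive poles as $\lambda_1,\dots,\lambda_N$, repeated according to their orders, and put $\delta_j=\lambda_j^2$. Each $R\in\G$ defines two complex numbers $u,v$ by
\begin{equation}\label{read}
R=\big(I-\lambda^{-1}\hat v+O(\lambda^{-2})\big)R(\infty),\qquad
R=\big(I-\lambda\hat u+O(\lambda^{2})\big)R(0).
\end{equation}
With these $u,v$ in (\ref{Lax}), consider the equations
\begin{equation}\label{flow}
R_\xi=AR+\frac{\ii}{2}\lambda^2R\sigma_3,\qquad
R_\eta=BR+\frac{\ii}{2}\lambda^{-2}R\sigma_3 .
\end{equation}
They say that $R$ is a Darboux matrix that transforms the zero solution into $(u,v)$. The first theorem is preparatory. It gives the analogues of the double mass and the quadruple magnification of \cite{HHP} for all $N$.

\begin{theorem}\label{T1}
Let $\Gamma\in\G$ have parameters $\delta_1,\dots,\delta_N$. System (\ref{flow}) has a unique smooth solution on $\R^2$, with the same poles, such that $R|_{\xi=\eta=0}=\Gamma$. The corresponding $(u,v)$ solves (\ref{MTM}) and satisfies
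\begin{equation}\label{amp}
Q=4\pi N,\qquad |u|\le 2\sum_{j=1}^N\delta_j^{-1/2},\qquad |v|\le 2\sum_{j=1}^N\delta_j^{1/2}.
\end{equation}
Both inequalities are equalities at the origin for
\begin{equation}\label{fund}
\Gamma(\lambda)=\prod_{j=1}^N\Big(\frac{\lambda-\lambda_j}{\lambda+\lambda_j}\Big)^{\sigma_1}.
\end{equation}
If all $\delta_j=1$, then $e^{\ii t}u$ and $e^{\ii t}v$ are rational functions of $(x,t)$.
\end{theorem}

We call $(u,v)$ the \emph{algebraic $N$-soliton} generated by $\Gamma$. The numbers $\delta_j$ are the speed parameters of \cite{HHP}. Let $\mathcal R_N$ be the set of algebraic $N$-solitons with all $\delta_j=1$, that is, with $N$ identical solitons at rest, and let $\mathcal R=\bigcup_{N\ge0}\mathcal R_N$. The member of $\mathcal R_N$ generated by (\ref{fund}) is called \emph{fundamental}. By (\ref{amp}), the maximal intensity in $\mathcal R_N$ is $8N^2$, which is $N^2$ times that of one soliton.

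The solutions of \cite{HHP} belong to the case $N=2$. They are limits of exponential two-solitons, whose polynomial Darboux matrices are scalar multiples of unitary matrices on the imaginary axis and hence have convergent subsequences. The double-Wronskians of \cite{ZHFP} are a determinant form of the Darboux construction with one multiple eigenvalue. The proofs below use neither identification.

Our principal result is the following.

\begin{theorem}\label{T2}
For every smooth solution $(u,v)$ of (\ref{MTM}) on $\R^2$, there is a sequence of rational solutions $(u_n,v_n)\in\mathcal R$ that converges to $(u,v)$ uniformly on compact subsets of $\R^2$, together with all derivatives.
\end{theorem}

No decay or smallness is assumed. Exponential solitons, periodic waves, and rogue waves are therefore all limits of the slow interaction of identical algebraic solitons. The MTM is globally well-posed in $H^s$ for all $s\ge0$ \cite{Candy}, so every finite-mass solution is also such a limit in $C([-T,T],L^2(-L,L))$ for all $T,L>0$.

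The convergence cannot in general be uniform on the whole line. We show in Section \ref{s32} that every nonzero member of $\mathcal R$ satisfies
\begin{equation}\label{low}
\max\{\|u(\cdot,t)\|_{L^\infty},\|v(\cdot,t)\|_{L^\infty}\}\ge1\qquad\text{for all }t\in\R .
\end{equation}

The next theorem describes how the mass can be distributed. Let $Q_I(t)$ denote the mass on an interval $I$ at time $t$.

\begin{theorem}\label{T3}
Every algebraic $N$-soliton with $\Lambda^{-2}\le\delta_j\le\Lambda^2$ satisfies
\begin{equation}\label{upper}
Q_I(t)\le\min\big\{8\Lambda^2N^2\ell,\ 28(\Lambda N)^{2/3}\ell^{1/3},\ 4\pi N\big\}
\end{equation}
for every $t$ and every interval $I$ of length $\ell$. There is an absolute constant $c>0$ such that, for all $N\ge1$ and $\ell>0$, the fundamental solution in $\mathcal R_N$ satisfies
\begin{equation}\label{lower}
Q_{[0,\ell]}(0)\ge c\min\big\{N^2\ell,\ N^{2/3}\ell^{1/3},\ N\big\}.
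\end{equation}
\end{theorem}

Thus $N$ identical solitons need an interval of length of order $N$ to hold a fixed fraction of their mass. A unit interval holds at most $28N^{2/3}$.

The last theorem answers the question of \cite{ZHFP} near the highest peaks.

\begin{theorem}\label{T4}
The equation
\begin{equation}\label{prof}
2sf'+f=1+4\ii s|f|^2f
\end{equation}
has a unique solution $f$ on $\R\setminus\{0\}$ that is bounded near $s=0$. It extends continuously by $f(0)=1$, and $|f(s)|\sim(4|s|)^{-1/3}$ as $|s|\to\infty$.

Let $(u_N,v_N)\in\mathcal R_N$ be any sequence such that $(|u_N|^2+|v_N|^2)/(8N^2)\to1$ at the origin. Then, locally uniformly in $(X,T)\in\R^2$,
\[
\frac{1}{2N}\big(|u_N|,|v_N|\big)\Big|_{x=\frac{X}{2N^2},\ t=\frac{T}{2N^2}}
\longrightarrow\big(|f(T-X)|,\ |f(T+X)|\big).
\]
\end{theorem}

The peak therefore splits into two pulses that move with the speed of light. Eliminating $\bar f$ from (\ref{prof}) and its conjugate shows that $y(\tau)=\tau f(\tau^2)$ solves the degenerate third Painlev\'e equation
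\[
y''=\frac{(y')^2}{y}-\frac{y'}{\tau}+\frac{4\ii y^2+1}{\tau}-\frac1y .
\]
Its odd solution is known from the self-focusing problem for the NLS equation \cite{Sul,Kit}. We include an elementary proof of the asymptotics of $f$.

\section{Proof of the main results}\label{sec3}

We write $\alpha=R_{11}$, $\beta=R_{12}$, and $\alpha^\sharp(\lambda)=\overline{\alpha(\bar\lambda)}$. By (\ref{sym}), $\alpha$ is even, $\beta$ is odd, $R_{21}=\beta^\sharp$, and $R_{22}=\alpha^\sharp$. Hence every $R\in\G$ is unitary for imaginary $\lambda$, and $R(0)$, $R(\infty)$ are diagonal and unitary. We often use the symmetry
\begin{equation}\label{swap}
(\xi,\eta,u,v,\lambda)\mapsto(\eta,\xi,v,u,\lambda^{-1})
\end{equation}
of (\ref{flow}), which replaces $\delta_j$ by $\delta_j^{-1}$.

\subsection{Construction of the solutions}

For $F=A_\eta-B_\xi+[A,B]$, direct computation gives
\begin{align*}
F_{12}&=-\lambda(\ii v_\eta+u-|u|^2v)+\lambda^{-1}(\ii u_\xi+v-|v|^2u),\\
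F_{11}&=-\tfrac{\ii}{2}\big[(|v|^2)_\eta-(|u|^2)_\xi\big]+v\bar u-u\bar v .
\end{align*}
The other two entries follow by conjugation. The identity $F_{12}\equiv0$ is the system (\ref{MTM}). It implies
\begin{equation}\label{cons}
(|v|^2)_\eta=-(|u|^2)_\xi=\ii(u\bar v-\bar uv),
\end{equation}
and hence $F\equiv0$.

Let $\mathcal V$ be the finite-dimensional real space of rational matrices that satisfy (\ref{sym}), are finite at $\infty$, and have at most the poles of $\Gamma$. By (\ref{read}), the terms of the first equation in (\ref{flow}) that grow at $\lambda=\infty$ cancel. The same holds for the second equation at $\lambda=0$. So (\ref{flow}) defines two smooth vector fields on the open subset of $\mathcal V$ where $R(0)$ and $R(\infty)$ are invertible.

Up to sign, their commutator is $FR$, with the derivatives in $F$ taken along the two fields. Since $FR\in\mathcal V$, the matrix $F$ is bounded at $0$ and $\infty$. This forces $F_{12}=0$, and then $F=0$. Thus the fields commute and (\ref{MTM}) holds.

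Both fields preserve $\det R$. The set $\mathcal V\cap\G$ is compact, because its elements are unitary on the imaginary axis. Hence the solution of (\ref{flow}) is global, and $u,v$ and all their derivatives are bounded.

Put $E=\exp[-\frac{\ii}{2}(\lambda^2\xi+\lambda^{-2}\eta)\sigma_3]$. Then
\begin{equation}\label{Psi}
\Psi=RE\Gamma^{-1}
\end{equation}
solves the Lax pair and equals $I$ at the origin. It is therefore holomorphic and invertible for $\lambda\ne0,\infty$. In particular, $R=\Psi\Gamma E^{-1}$ has exactly the pole orders of $\Gamma$.

By (\ref{cons}), there is a function $\chi$ that vanishes at the origin and satisfies
\[
\chi_\xi=|v|^2,\qquad\chi_\eta=-|u|^2,\qquad\text{so that}\qquad 2\chi_x=|u|^2+|v|^2 .
\]
Evaluating (\ref{flow}) at $\lambda=\infty$ and $\lambda=0$ gives
\begin{equation}\label{gauge}
R(\infty)=e^{\ii\chi\sigma_3/2}\Gamma(\infty),\qquad R(0)=e^{-\ii\chi\sigma_3/2}\Gamma(0).
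\end{equation}

\subsection{Amplitude, mass, and rationality}\label{s32}

\underline{Amplitude.} The matrix $P=R\prod_j(1-\delta_j\lambda^{-2})$ is a polynomial of degree at most $2N$ in $\lambda^{-1}$. Its determinant is $\prod_j(1-\delta_j\lambda^{-2})^2$, and $P(\lambda_j)\ne0$.

At $\kappa=\lambda_1$ we have $|P_{11}|=|P_{12}|\ne0$, so the kernel of $P(\kappa)$ is spanned by a vector $(z,\bar z)^T$. With $w=z/\bar z$, this vector also spans the range of $I+\hat w$. Hence
\[
P(\lambda)(I-\kappa\lambda^{-1}\hat w)^{-1}=\frac{P(\lambda)(I+\kappa\lambda^{-1}\hat w)}{1-\kappa^2\lambda^{-2}}
\]
has no pole at $\kappa$, and by (\ref{sym}) none at $-\kappa$. It is a polynomial in $\lambda^{-1}$ of degree at most $2N-1$, it satisfies (\ref{sym}), and it is nonzero at every $\lambda_j$. Repeating this step gives
\begin{equation}\label{fact}
R=R(\infty)\prod_{j=1}^N(1-\delta_j\lambda^{-2})^{-1}\prod_{i=1}^{2N}(I-\kappa_i\lambda^{-1}\hat w_i).
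\end{equation}
Here the list $(\kappa_i)$ contains each of $\lambda_1,\dots,\lambda_N$ twice, $|w_i|=1$, and the $w_i$ depend continuously on $(\xi,\eta)$.

By (\ref{read}), $|v|=|\sum_i\kappa_iw_i|\le2\sum_j\lambda_j$. The bound on $u$ follows from (\ref{swap}). Expanding (\ref{fund}) at $\infty$ and at $0$ gives equality in both bounds.

\medskip
\underline{Mass.} Write
\[
\alpha=\alpha(\infty)\prod_{k=1}^N\frac{\lambda^2-\mu_k}{\lambda^2-\delta_k}.
\]
For real $\lambda\neq0$ we have $P\ne0$ and $|P_{11}|\ge|P_{12}|$. Also $\alpha(0)\ne0$. Hence $\mu_k\notin[0,\infty)$, and we can choose $\arg\mu_k\in(0,2\pi)$. By (\ref{gauge}),
\begin{equation}\label{arg}
\chi=\mathrm{const}-\sum_{k=1}^N\arg\mu_k .
\end{equation}
Thus every increment of $\chi$ is at most $2\pi N$, and $Q\le4\pi N$. Since $u_x,v_x$ are bounded, $u,v\to0$ as $|x|\to\infty$ for fixed $t$.

Take a limit point of $R$ as $|x|\to\infty$. Along its trajectory in $x$ we have $u=v=0$, so $\beta_x=-\frac{\ii}{2}(\lambda^2-\lambda^{-2})\beta$. Since $\beta$ stays rational in $\lambda$, it vanishes. Then $\alpha\alpha^\sharp=1$, so the $\mu_k$ coincide with the $\delta_k$. Therefore the $\mu_k$ approach the $\delta_k$ as $|x|\to\infty$. It remains to find from which side.

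Let $\re\lambda>0$ and $\im\lambda>0$. A vector solution $\psi$ of the Lax pair satisfies
\[
(\psi^*\sigma_3\psi)_x=\psi^*\big[\im\lambda\,(\re\lambda+\hat v)-\im\lambda^{-1}(\re\lambda^{-1}+\hat u)\big]\psi .
\]
The matrix in brackets is positive definite wherever
\begin{equation}\label{small}
|v|<\re\lambda,\qquad |u|<\re\lambda^{-1}.
\end{equation}
The first column of $RE$ tends to zero as $x\to-\infty$. If (\ref{small}) holds on $(-\infty,x]$, this column satisfies $|\psi_1|>|\psi_2|$ at $x$, so $\alpha(\lambda)\ne0$ there. In the same way, if (\ref{small}) holds on $[x,\infty)$, the second column gives $\alpha^\sharp(\lambda)\ne0$ at $x$.

For $\lambda$ near the $\lambda_j$, condition (\ref{small}) holds when $|x|$ is large. Hence $\arg\mu_k\to2\pi$ as $x\to-\infty$ and $\arg\mu_k\to0$ as $x\to+\infty$. By (\ref{arg}), $Q=4\pi N$.

Suppose that all $\delta_j=1$ and (\ref{low}) fails at some time. Then (\ref{small}) holds on the whole line for $\lambda$ near $1$. So no $\mu_k$ can come close to $1$ from either side, which is a contradiction. This proves (\ref{low}).

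\medskip
\underline{Rationality.} Let all $\delta_j=1$. Write $E=E_0E_1$ with $E_0=e^{-\ii t\sigma_3/2}$. The Taylor coefficients of $E_1$ at $\lambda=\pm1$ are polynomials in $(x,t)$.

The matrix $R^\flat=E_0^{-1}R(\infty)^{-1}RE_0$ equals $I$ at $\infty$ and has poles of order at most $N$ at $\pm1$. By (\ref{Psi}), $R^\flat E_1\Gamma^{-1}$ is holomorphic at $\pm1$. These conditions form a linear system, with polynomial coefficients, for the principal parts of $R^\flat$. Its solution is unique, since any other solution multiplied by $(R^\flat)^{-1}$ is holomorphic on the Riemann sphere and equals $I$ at $\infty$. So $R^\flat$ is rational in $(x,t)$.

By (\ref{gauge}), $C_0=\alpha(0)\alpha(\infty)$ is constant. Then (\ref{read}) gives
\[
e^{\ii t}u=-C_0\,\partial_\lambda R^\flat_{12}(0),\qquad
e^{\ii t}v=-\frac{C_0}{R^\flat_{11}(0)}\lim_{\lambda\to\infty}\lambda R^\flat_{12}(\lambda).
\]
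This completes the proof of Theorem \ref{T1}.

\subsection{Variation of the characteristic data}

Fix an integer $k\ge0$ and an interval $J=[-L,L]$. From now on, arguments of $u,v$ refer to $(\xi,\eta)$. The \emph{data} of a solution are the two functions on $J$ given by
\[
q(\xi)=v(\xi,0)e^{-\ii\int_0^\xi|v(\xi',0)|^2d\xi'},\qquad
r(\eta)=u(0,\eta)e^{-\ii\int_0^\eta|u(0,\eta')|^2d\eta'}.
\]
For any $q\in C^k(J)$, let $\Phi(\xi;\lambda)$ be the solution of
\begin{equation}\label{Phi}
\Phi_\xi=\Big[-\frac{\ii}{2}(\lambda^2+2|q|^2)\sigma_3-\ii\lambda\sigma_3\hat q\Big]\Phi,\qquad\Phi(0)=I .
\end{equation}
It is entire in $\lambda$. For an algebraic multi-soliton, $\Phi=e^{-\ii\chi\sigma_3/2}\Psi$ on $\eta=0$. For a continuous matrix function $X$ on $\{|\lambda|\ge2\}\cup\{\infty\}$, define
\[
D_qX=[X(\infty),\hat q]-\frac1{2\pi\ii}\oint_{|\lambda|=2}\Phi X\Phi^{-1}\,d\lambda .
\]

\begin{lemma}\label{L1}
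For every $M$ there are $C,\varepsilon_0>0$, depending only on $M,k,L$, with the following property. Let $\Gamma_0,\Gamma\in\G$ have their poles in $[-1,1]$. Let $q$ and $p$ be the first components of the data generated by $\Gamma_0$ and $\Gamma\Gamma_0$. If $\|q\|_{C^k}\le M$ and $\varepsilon:=\sup_{|\lambda|\ge2}\|\Gamma-I\|\le\varepsilon_0$, then
\[
\|p-q\|_{C^k}\le C\varepsilon,\qquad\|\hat p-\hat q-D_q(\Gamma-I)\|_{C^k}\le C\varepsilon^2 .
\]
\end{lemma}

\begin{proof}
Let $\tilde\Phi$ solve (\ref{Phi}) with $p$ in place of $q$. By (\ref{read}), (\ref{Psi}), and (\ref{gauge}), the function $\tilde\Phi\Gamma\Phi^{-1}$ is holomorphic for $|\lambda|>1$ and equals
\[
(I-\lambda^{-1}\hat p)\,\Gamma(\infty)\,(I+\lambda^{-1}\hat q)+O(\lambda^{-2})
\]
at infinity. Since $\tilde\Phi\Phi^{-1}$ is entire, the coefficient of $\lambda^{-1}$ gives
\begin{equation}\label{key}
\hat p\,\Gamma(\infty)=\Gamma(\infty)\hat q-\frac1{2\pi\ii}\oint_{|\lambda|=2}\tilde\Phi(\Gamma-I)\Phi^{-1}\,d\lambda .
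\end{equation}
At $\xi=0$ this shows $|p-q|\le C\varepsilon$. On any subinterval of $J$ containing $0$ where $|p|\le M+1$, the matrix $\tilde\Phi$ is bounded on $|\lambda|=2$ in terms of $M$ and $L$. There (\ref{key}) gives $|p-q|\le C\varepsilon<1$. By continuity, this bound holds on all of $J$.

A bound on $p$ in $C^j$ gives a bound on $\tilde\Phi$ in $C^{j+1}$. Induction in (\ref{key}) therefore yields $\|p-q\|_{C^k}\le C\varepsilon$. It follows that $\|\tilde\Phi-\Phi\|_{C^k}\le C\varepsilon$ on $|\lambda|=2$. Substituting this in (\ref{key}) proves the second estimate.
\end{proof}

We next find the directions in which $\Gamma$ can leave the identity while its poles stay at $\pm1$. Let $\G_1\subset\G$ be the subgroup with no other poles. Put
\[
\Omega_0=\{|\lambda|\le1/2\},\qquad\Omega_\infty=\{|\lambda|\ge2\}\cup\{\infty\}.
\]
Let $\mathfrak g$ be the set of continuous matrix functions $X$ on $\Omega_0\cup\Omega_\infty$ for which there are $\Gamma_\varepsilon\in\G_1$ with $\Gamma_\varepsilon=I+\varepsilon X+o(\varepsilon)$, uniformly, as $\varepsilon\downarrow0$.

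Let $\mathfrak p$ be the real span of the functions $\lambda^{-j}\hat w$, with odd $j\ge1$ and $w\in\C$, and $\ii\lambda^{-j}\sigma_3$, with even $j\ge2$.

\begin{lemma}\label{L2}
The set $\mathfrak g$ is a real vector space. For all $X_0,X_\infty\in\mathfrak p$, it contains the function equal to $X_\infty(\lambda)$ on $\Omega_\infty$ and to $X_0(\lambda^{-1})$ on $\Omega_0$.
\end{lemma}

\begin{proof}
Products, inverses, and rescalings of $\varepsilon$ show that $\mathfrak g$ is a real vector space. It is closed under uniform limits. The group commutator of two families, taken at $\sqrt\varepsilon$, equals $I+\varepsilon[X,Y]+o(\varepsilon)$. So $\mathfrak g$ is a Lie algebra.

Put
\[
a=\frac{1+\lambda^2}{1-\lambda^2},\qquad b=\frac{2\lambda}{1-\lambda^2},\qquad a^2-b^2=1 .
\]
The group $\G_1$ contains $e^{\ii\varepsilon\sigma_3}$ and $I\cos\varepsilon+\ii\sigma_3(a+b\hat w)\sin\varepsilon$ for $|w|=1$. Hence $\mathfrak g$ contains $\ii\sigma_3$, $\ii a\sigma_3$, and $b\hat w$ for all $w\in\C$. For a real polynomial $h$,
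\[
[\ii a\sigma_3,\,h(a)b\hat w]=2a\,h(a)b\,\widehat{\ii w},\qquad
[h(a)b\hat1,\,b\hat{\ii}]=-2\ii h(a)(a^2-1)\sigma_3 .
\]
So $\mathfrak g$ contains $h(a)b\hat w$ and $\ii h(a)\sigma_3$ for every real polynomial $h$.

The function $a$ maps $\Omega_0$ and $\Omega_\infty$ onto the disjoint discs with diameters $[3/5,5/3]$ and $[-5/3,-3/5]$. The functions $\lambda^{-j}$ for even $j$, and $\lambda^{-j}/b$ for odd $j$, are holomorphic functions of $a$ near the second disc and are real for real $a$. The same holds for $\lambda^j$ and $\lambda^j/b$ near the first disc. By Runge's theorem, independent choices on the two discs can be approximated uniformly by real polynomials in $a$.
\end{proof}

For $X\in\mathfrak p$, the symmetries (\ref{sym}) of $\Phi$ show that $D_qX=\hat h$ for some function $h$. We identify $D_qX$ with $h$.

\begin{lemma}\label{L3}
For every $q\in C^k(J)$, the space $\{D_qX:X\in\mathfrak p\}$ is dense in $C^k(J)$.
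\end{lemma}

\begin{proof}
Extend $q$ to a compactly supported $C^k$ function on $\R$, and let $\mathcal M$ be the dual space of $C_0^k(\R)$. A continuous real-linear functional on $C^k(J)$ has the form $h\mapsto\tr\langle\mathcal N,\hat h\rangle$. Here $\mathcal N$ is an off-diagonal matrix with entries in $\mathcal M$ supported in $J$. Suppose that the functional annihilates all $D_qX$. By the Hahn--Banach theorem, it suffices to prove $\mathcal N=0$.

The function $K(\lambda)=\int\Phi^{-1}\mathcal N\Phi\,d\xi$ is entire and traceless, and $\sigma_3K(\lambda)\sigma_3=-K(-\lambda)$. So its even Taylor coefficients $K_j$ are off-diagonal and its odd ones are diagonal. On $X=\lambda^{-j}X_j$ the functional equals $-\tr(K_{j-1}X_j)$. By the definition of $\mathfrak p$, we conclude that $K\equiv0$.

It follows that $\Phi^{-1}\mathcal N\Phi$ has a primitive $Z$ supported in $J$. The matrix $Y=\Phi Z\Phi^{-1}$ is a traceless entire function of $\lambda$ with entries in $\mathcal M$, and $\|Y\|\le Ce^{C|\lambda|^2}$. Let $M$ bound the norms of multiplication by $q$ and $\bar q$ on $\mathcal M$. Put $d=8M^2+1$ and $(y_0,y_+,y_-)=e^{-d\xi}(Y_{11},Y_{12},Y_{21})$. By (\ref{Phi}),
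\begin{align*}
y_+'+(d+\ii\lambda^2)y_+&=-2\ii|q|^2y_++2\ii\lambda qy_0+e^{-d\xi}\mathcal N_{12},\\
y_-'+(d-\ii\lambda^2)y_-&=2\ii|q|^2y_-+2\ii\lambda\bar qy_0+e^{-d\xi}\mathcal N_{21},\\
y_0'+dy_0&=-\ii\lambda(qy_-+\bar qy_+).
\end{align*}
Every compactly supported $y$ satisfies $|\re\zeta|\,\|y\|\le\|y'+\zeta y\|$ in $\mathcal M$. Indeed, for $\re\zeta\neq0$ one recovers $y$ by convolution with a one-sided exponential of $L^1$ norm $1/|\re\zeta|$.

Consider the eight rays on which $|\im\lambda^2|=|\lambda|^2/\sqrt2$. For large $|\lambda|$ on these rays, the three equations give
\[
\|y_\pm\|\le\frac{4M}{|\lambda|}\|y_0\|+\frac{C}{|\lambda|^2},\qquad
d\|y_0\|\le8M^2\|y_0\|+\frac{C}{|\lambda|}.
\]
Thus $y_0,y_\pm\to0$ along the rays. Adjacent rays make the angle $\pi/4$, and the order of growth is at most two. The Phragm\'en--Lindel\"of and Liouville theorems give $Y\equiv0$. The first two equations then give $\mathcal N=0$.
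\end{proof}

\subsection{Density of the rational solutions}

We now prove Theorem \ref{T2}. Let $\mathcal C$ be the closure in $C^k(J)^2$ of the data of the solutions in $\mathcal R$. We first show that $\mathcal C=C^k(J)^2$.

Let $z=(q,r)\in\mathcal C$ be the limit of data $z_n=(q_n,r_n)$ generated by $\Gamma_n\in\G_1$. Take $X_0,X_\infty\in\mathfrak p$ and the corresponding family $\Gamma_\varepsilon$ from Lemma \ref{L2}. Apply Lemma \ref{L1} to the first component and, through (\ref{swap}), to the second. The data generated by $\Gamma_\varepsilon\Gamma_n\in\G_1$ are
\[
z_n+\varepsilon\,(D_{q_n}X_\infty,\ D_{r_n}X_0)+o(\varepsilon),
\]
uniformly in $n$. Since $D_qX$ depends continuously on $q$, letting $n\to\infty$ gives
\begin{equation}\label{tang}
\operatorname{dist}(z+\varepsilon h,\mathcal C)=o(\varepsilon),\qquad h=(D_qX_\infty,\ D_rX_0).
\end{equation}
By Lemma \ref{L3}, such $h$ are dense in $C^k(J)^2$.

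Fix $z_*\in C^k(J)^2$. We use Ekeland's principle \cite{Ek} in the following form: a continuous function $\varphi\ge0$ on a complete metric space has a point $z$ such that $\varphi(y)\ge\varphi(z)-\frac12\operatorname{dist}(y,z)$ for all $y$. Apply it on $\mathcal C$ with $\varphi(y)=\|y-z_*\|$.

Suppose that $\rho=\varphi(z)>0$. Choose $h$ in (\ref{tang}) with $\|h-(z_*-z)\|\le\rho/4$, and points $y=z+\varepsilon h+o(\varepsilon)$ in $\mathcal C$. Then
\[
\rho-\tfrac58\varepsilon\rho+o(\varepsilon)\le\varphi(y)\le\rho-\tfrac34\varepsilon\rho+o(\varepsilon),
\]
which is impossible for small $\varepsilon$. So $z_*=z\in\mathcal C$.

Now let $(u,v)$ be a smooth solution. There are $(u_n,v_n)\in\mathcal R$ whose data converge to those of $(u,v)$ in $C^k(J)^2$. Since $v(\xi,0)=q(\xi)\exp(\ii\int_0^\xi|q|^2)$, we have $v_n(\cdot,0)\to v(\cdot,0)$ in $C^k(J)$. Likewise $u_n(0,\cdot)\to u(0,\cdot)$.

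By (\ref{cons}), $\big||u_n|_\xi\big|\le|v_n|$ and $\big||v_n|_\eta\big|\le|u_n|$ almost everywhere. Gronwall's inequality in the variable $|\xi|+|\eta|$ bounds $u_n,v_n$ on $J^2$ uniformly in $n$. The same inequality for the differences in
\[
u_\xi=\ii v-\ii|v|^2u,\qquad v_\eta=\ii u-\ii|u|^2v
\]
gives uniform convergence on $J^2$.

For the derivatives we use induction on the order $j\le k$. The equations express every derivative of order $j$, except $\partial_\xi^jv$ and $\partial_\eta^ju$, through derivatives of lower order. The two exceptions solve linear ordinary differential equations, in $\eta$ and in $\xi$ respectively, whose coefficients and initial values converge. Hence $(u_n,v_n)\to(u,v)$ in $C^k(J^2)$. A diagonal sequence in $k$ and $L$ proves Theorem \ref{T2}.

\subsection{Concentration of mass}

\underline{The upper bound.} The first and third bounds in (\ref{upper}) follow from (\ref{amp}). For the second, fix $\eta$ and let $m=\int|v|^2d\xi$ over an interval of length $L$. By (\ref{arg}), $m\le2\pi N$.

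For real $\lambda>\Lambda$, the solution $RE(1,1)^T$ of the Lax pair has the form $(z,\bar z)^T$ with $z\ne0$, and
\[
(\arg z)_\xi=-\tfrac12(\lambda^2+|v|^2)-\lambda\re(v\bar z/z).
\]
Each matrix factor in (\ref{fact}) changes the argument of the first component of such a vector by at most $\arcsin(\kappa_i/\lambda)\le\pi\Lambda/(2\lambda)$. Together with (\ref{gauge}), this gives
\[
\arg z=\tfrac12(\chi-\lambda^2\xi)+\mathrm{const}+\theta(\xi),\qquad|\theta|\le\pi N\Lambda/\lambda,
\]
with continuous $\theta$. Hence $\theta_\xi=-|v|^2-\lambda\re(v\bar z/z)$. Integration and the Cauchy--Schwarz inequality yield
\[
m\le\frac{2\pi N\Lambda}{\lambda}+\lambda\sqrt{mL},\qquad\lambda\ge\Lambda .
\]

If $mL\le(2\pi N/\Lambda)^2$, the choice $\lambda^2=2\pi N\Lambda/\sqrt{mL}$ is allowed and gives $m^3\le64\pi^2\Lambda^2N^2L$. Otherwise $m^3=m^4L/(mL)\le4\pi^2\Lambda^2N^2L$. By (\ref{swap}), the same bound holds for $\int|u|^2d\eta$.

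The mass $Q_I$ is twice the increment of $\chi$ between the ends of $I$. These ends are joined by two characteristic segments with $L=\ell/2$. Therefore
\[
Q_I\le4(32\pi^2\Lambda^2N^2\ell)^{1/3}\le28(\Lambda N)^{2/3}\ell^{1/3}.
\]

\medskip
\underline{An equation for the fundamental solution.} Let $\Gamma$ be given by (\ref{fund}) with all $\lambda_j=1$, and restrict to $\eta=0$, where $\Psi$ is entire. The matrix $\mathcal L=\lambda(RE)_\lambda(RE)^{-1}$ has two expressions:
\[
\mathcal L=\lambda R_\lambda R^{-1}-\ii\xi\lambda^2R\sigma_3R^{-1}
=\lambda\Psi_\lambda\Psi^{-1}+\frac{2N\lambda}{\lambda^2-1}\Psi\sigma_1\Psi^{-1}.
\]
By the first, $\mathcal L$ is rational, and as $\lambda\to\infty$,
\[
\mathcal L_{11}=-\ii\xi(\lambda^2+2|v|^2)+O(\lambda^{-2}),\qquad \mathcal L_{12}=-2\ii\xi v\lambda+O(\lambda^{-1}).
\]
By the second, $\mathcal L$ vanishes at $0$, and its only finite poles are simple ones at $\pm1$. The residue at $1$ is $NS$, where $S=\Psi\sigma_1\Psi^{-1}|_{\lambda=1}$. Using parity in $\lambda$, we get
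\begin{equation}\label{LL}
\mathcal L_{11}=-\ii\xi\lambda^2+\frac{2NS_{11}\lambda^2}{\lambda^2-1},\quad
\mathcal L_{12}=-2\ii\xi v\lambda+\frac{2NS_{12}\lambda}{\lambda^2-1},\quad
NS_{11}=-\ii\xi|v|^2 .
\end{equation}

We have $\mathcal L_\xi=\lambda A_\lambda+[A,\mathcal L]$ and $S_\xi=[A|_{\lambda=1},S]$. Take the $(1,2)$ entries, and in the first identity the coefficient of $\lambda$ at infinity. This gives
\begin{align}
2\xi v_\xi+v-2\ii\xi|v|^2v&=2NS_{12},\label{ode1}\\
(S_{12})_\xi&=-\ii(1+|v|^2)S_{12}+2\ii vS_{11},\qquad S_{12}(0)=1 .\label{ode2}
\end{align}
Since $S^2=I$, $S_{21}=\overline{S_{12}}$, and $S_{11}$ is imaginary, we also have $|S_{12}|^2=1+|S_{11}|^2$.

\medskip
\underline{The lower bound.} For $\xi>0$ put $p=\sqrt\xi\,ve^{-\ii\chi}$ and $n=S_{12}e^{-\ii\chi}$. By (\ref{ode1}) and (\ref{ode2}),
\[
p_\xi=\frac{Nn}{\sqrt\xi},\qquad|n|\ge1,\qquad|(\arg n)_\xi|\le1+2|v|^2+2|v|\le2+3|v|^2 .
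\]
Let $m=m(L)=\int_0^L|v|^2d\xi$, and divide $[0,L]$ into $K=\lceil4L+6m\rceil$ equal parts. On at least $K/2$ of them, $\arg n$ varies by at most $1$. On each such part there is a constant $\phi$ with $\re(e^{-\ii\phi}p)_\xi\ge N/(2\sqrt L)$. So the integral of $|p|^2$ over that part is at least $\frac{N^2}{48L}(L/K)^3$.

Since $|v|^2\ge|p|^2/L$, summation gives
\[
96\,m\,(1+4L+6m)^2\ge N^2L .
\]
Thus $m\ge c\min\{N^2L,N^{2/3}L^{1/3},N^2/L\}$. For $L\le N$ the last term can be omitted. For $L\ge N$ we use $m(L)\ge m(N)\ge cN$. Finally,
\[
Q_{[0,\ell]}(0)=2\chi(\ell/2,-\ell/2)\ge2m(\ell/2).
\]
This proves (\ref{lower}) and Theorem \ref{T3}.

\subsection{The limiting profile}

\underline{Convergence.} By (\ref{amp}), the hypothesis of Theorem \ref{T4} implies that $|u_N|/(2N)$ and $|v_N|/(2N)$ both tend to $1$ at the origin. In view of (\ref{swap}), it suffices to treat $v_N$.

Let $\Gamma_N$ generate $(u_N,v_N)$. Multiplying $\Gamma_N$ by constant diagonal elements of $\G$ changes the solution only by a constant phase. So we may assume that $\Gamma_N(\infty)=I$ and $v_N(0,0)>0$. In (\ref{fact}) at the origin we then have $\sum_iw_i=v_N(0,0)$, and
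\[
\sum_{i=1}^{2N}|w_i-1|^2=4N-2v_N(0,0)=o(N).
\]
Hence $\sum_i|w_i-1|=o(N)$. Replacing the $w_i$ by $1$ one at a time in (\ref{fact}) shows that
\begin{equation}\label{exp}
\Gamma_N(2N\lambda)\to e^{-\sigma_1/\lambda}\qquad\text{uniformly for }|\lambda|\ge2 .
\end{equation}

By scaling in (\ref{flow}), the solution generated by $\Gamma_N(2N\lambda)$ has the second component
\[
V_N(s)=\frac1{2N}v_N\Big(\frac{s}{4N^2},0\Big)
\]
on the axis $\eta=0$, and $|V_N|\le1$. Apply Lemma \ref{L1} with $k=0$ to the quotient of two members of the sequence (\ref{exp}). It shows that $V_N$ converges locally uniformly. It also shows that the limit is the same for all sequences satisfying (\ref{exp}), so we may compute it for the fundamental solutions.

For these, put $f_N=V_Ne^{\ii\chi}$, where $\chi=\int_0^s|V_N|^2$. For bounded $s$, (\ref{LL}) gives $S_{11}=O(N^{-1})$. Then (\ref{ode2}) gives $(S_{12}e^{\ii\chi})_\xi=O(1)$, so $S_{12}e^{\ii\chi}=1+O(N^{-2})$. Equation (\ref{ode1}) becomes
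\[
2sf_N'+f_N=1+4\ii s|f_N|^2f_N+O(N^{-2}).
\]
Integrating and passing to the limit, we find that $f=\lim f_N$ satisfies
\[
f(s)=1+4\ii s\int_0^1\tau^2\,(|f|^2f)(s\tau^2)\,d\tau .
\]
For functions bounded near $0$, this is equivalent to (\ref{prof}). The solution is unique by a contraction argument near $s=0$ and by uniqueness for (\ref{prof}) elsewhere.

By (\ref{cons}) and (\ref{amp}), $\big||v_N(\xi,\eta)|-|v_N(\xi,0)|\big|\le2N|\eta|$. We have $\xi=(T+X)/(4N^2)$ and $\eta=O(N^{-2})$, so the stated convergence follows.

\medskip
\underline{Decay.} By uniqueness, $f(-s)=\overline{f(s)}$, so let $s>0$. Put $f=(4s)^{-1/3}g(\rho)$ with $\rho=\frac32(4s)^{1/3}$. Then (\ref{prof}) becomes
\[
g_\rho+\frac{g}{2\rho}=\ii\nabla H(g),\qquad H(g)=\tfrac14|g|^4-\im g+\tfrac34,
\]
where $\nabla H=|g|^2g-\ii$. The function $H$ is convex, $H(\ii)=0$, and $H\ge\frac12|g-\ii|^2$. For $\mathcal E=H-\re g/(2\rho)$, convexity gives
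\[
\mathcal E_\rho=-\frac{\re\big[\overline{\nabla H}\,(g-\ii)\big]}{2\rho}+\frac{3\re g}{4\rho^2}
\le-\frac{\mathcal E}{2\rho}+\frac{\re g}{2\rho^2}.
\]
For $\rho\ge1$ we have $|\re g|\le H+\frac12\le2\mathcal E+1$. Hence $(\rho^{1/2}e^{1/\rho}\mathcal E)_\rho\le C\rho^{-3/2}$, and $\mathcal E\le C\rho^{-1/2}$. It follows that $\re g$ is bounded and $H\to0$. So $g\to\ii$, which completes the proof of Theorem \ref{T4}.

\section{Conclusion}\label{sec4}

The double-soliton of \cite{HHP} is the second member of a family that is dense among all smooth solutions of the MTM. Within this family the peak intensity is at most $8N^2$, the local mass obeys the law (\ref{upper})--(\ref{lower}), and the highest peaks have one limiting shape.

Several questions remain open here. First, the proof of Theorem \ref{T2} gives no upper bound on the number of solitons needed for a given accuracy. Theorem \ref{T3} gives only the lower bound $N\ge(Q_I/28)^{3/2}\ell^{-1/2}$, where $Q_I$ is the mass of the approximation on an interval of length $\ell$. Second, we do not know the best constant in the middle term of (\ref{upper}). Third, Theorem \ref{T4} concerns the scale $N^{-2}$ and does not describe the solution on the scale $N$, where most of the mass lies. Finally, our proof of $Q=4\pi N$ avoids the root-counting conjecture of \cite{ZHFP} and does not prove it.

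\begin{thebibliography}{99}

\bibitem{BT} M. Bertola and A. Tovbis, \textit{Maximum amplitudes of finite-gap solutions for the focusing nonlinear Schr\"odinger equation}, arXiv:1601.00875.

\bibitem{BB} D. Bilman and R. Buckingham, \textit{Large-order asymptotics for multiple-pole solitons of the focusing nonlinear Schr\"odinger equation}, J. Nonlinear Sci. {\bf 29} (2019) 2185--2229.

\bibitem{BLM} D. Bilman, L. Ling, and P. D. Miller, \textit{Extreme superposition: rogue waves of infinite order and the Painlev\'e-III hierarchy}, Duke Math. J. {\bf 169} (2020) 671--760.

\bibitem{Borg} G. Borg, \textit{Eine Umkehrung der Sturm--Liouvilleschen Eigenwertaufgabe}, Acta Math. {\bf 78} (1946) 1--96.

\bibitem{Candy} T. Candy, \textit{Global existence for an $L^2$ critical nonlinear Dirac equation in one dimension}, Adv. Differential Equations {\bf 16} (2011) 643--666.

\bibitem{Deg} A. Degasperis, \textit{Darboux polynomial matrices: the classical massive Thirring model as a study case}, J. Phys. A {\bf 48} (2015) 235204.

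\bibitem{Ek} I. Ekeland, \textit{On the variational principle}, J. Math. Anal. Appl. {\bf 47} (1974) 324--353.

\bibitem{GMM} A. Gkogkou, G. Mazzuca, and K. D. T-R McLaughlin, \textit{Painlev\'e universality classes for the maximal amplitude solution of the focusing nonlinear Schr\"odinger equation with randomness}, preprint (2026).

\bibitem{GK} B. Gr\'ebert and T. Kappeler, \textit{Density of finite gap potentials for the Zakharov--Shabat system}, Asymptot. Anal. {\bf 33} (2003) 1--8.

\bibitem{HHP} J. Han, C. He, and D. E. Pelinovsky, \textit{Algebraic solitons in the massive Thirring model}, arXiv:2406.06715.

\bibitem{Kit} A. V. Kitaev, \textit{Meromorphic solution of the degenerate third Painlev\'e equation vanishing at the origin}, SIGMA {\bf 15} (2019) 046.

\bibitem{KPR} M. Klaus, D. E. Pelinovsky, and V. M. Rothos, \textit{Evans function for Lax operators with algebraically decaying potentials}, J. Nonlinear Sci. {\bf 16} (2006) 1--44.

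\bibitem{KM} E. A. Kuznetsov and A. V. Mikhailov, \textit{On the complete integrability of the two-dimensional classical Thirring model}, Theor. Math. Phys. {\bf 30} (1977) 193--200.

\bibitem{LPT} Z.-Q. Li, D. E. Pelinovsky, and S.-F. Tian, \textit{Exponential and algebraic double-soliton solutions of the massive Thirring model}, arXiv:2412.00838.

\bibitem{Mar} V. A. Marchenko, \textit{The Cauchy problem for the KdV equation with non-decreasing initial data}, in {\em What Is Integrability?} (Springer, Berlin, 1991) 273--318.

\bibitem{Sul} B. I. Suleimanov, \textit{Effect of a small dispersion on self-focusing in a spatially one-dimensional case}, JETP Lett. {\bf 106} (2017) 400--405.

\bibitem{TU} C.-L. Terng and K. Uhlenbeck, \textit{B\"acklund transformations and loop group actions}, Comm. Pure Appl. Math. {\bf 53} (2000) 1--75.

\bibitem{Wr} O. C. Wright, \textit{Maximal amplitudes of hyperelliptic solutions of the derivative nonlinear Schr\"odinger equation}, Stud. Appl. Math. {\bf 144} (2020).

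\bibitem{ZHFP} Z. Zhao, C. He, B. Feng, and D. E. Pelinovsky, \textit{Rational solutions for algebraic solitons in the massive Thirring model}, arXiv:2603.28544.

\end{thebibliography}
\end{document}
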